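\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.63cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A transversal bandwidth theorem for degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_h$ be graphs on a common set of $n$ vertices, each of minimum degree at least $(1-\frac1k+\eps)n$. Let $H$ be a $k$-colorable graph with $n$ vertices, $h$ edges and no isolated vertices. We prove that if $H$ has bounded degeneracy, bandwidth $o(n)$ and maximum degree $o(n/\log n)$, then a copy of $H$ can be formed by taking one edge from each $G_i$. Chakraborti, Im, Kim and Liu proved this for $H$ of bounded maximum degree. The bound $o(n/\log n)$ is best possible. The result is new even when all the $G_i$ are equal, and in that case it answers two questions of B\"ottcher, Taraz and W\"urfl.
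\end{abstract}

\section{Introduction}

Many classical theorems have a `colorful' form, in which one object satisfying the hypothesis is replaced by several, and the conclusion has to draw one element from each of them. B\'ar\'any's version~\cite{Barany} of Carath\'eodory's theorem is an early example. For subgraph containment, the corresponding notion was formulated by Joos and Kim~\cite{JK}.

\begin{defn}
Let $\G=(G_1,\dots,G_h)$ be a collection of graphs sharing a vertex set $V$. A graph on $V$ is a \emph{$\G$-transversal} if its edges can be listed as $e_1,\dots,e_h$, without repetition, so that $e_i\in E(G_i)$ for every $i$.
\end{defn}

We refer to the indices $1,\dots,h$ as \emph{colors}, and write $\delta(\G)=\min_i\delta(G_i)$. Joos and Kim~\cite{JK} showed that Dirac's theorem holds for transversals. Asymptotically optimal conditions on $\delta(\G)$ were then found by Montgomery, M\"uyesser and Pehova~\cite{MMP} for $F$-factors and for trees of maximum degree $o(n/\log n)$, and by Gupta, Hamann, M\"uyesser, Parczyk and Sgueglia~\cite{GHMPS} for powers of Hamilton cycles.

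The \emph{bandwidth} of an $n$-vertex graph is the least $b$ for which its vertices can be numbered $1,\dots,n$ so that the ends of each edge differ by at most $b$. By the bandwidth theorem of B\"ottcher, Schacht and Taraz~\cite{BST}, minimum degree $(1-\frac1k+\eps)n$ forces every spanning $k$-colorable graph of bounded maximum degree and bandwidth $o(n)$. Chakraborti, Im, Kim and Liu~\cite{CIKL} extended this to transversals. Their theorem needs the maximum degree to be bounded, as does the transversal blow-up lemma of Cheng and Staden~\cite{CS}.

Unbounded degrees have been only partly understood even in a single host graph. B\"ottcher, Taraz and W\"urfl~\cite{BTW} proved the bandwidth theorem for graphs of bounded arrangeability and maximum degree at most $\sqrt n/\log n$. They suggested that the degree bound might be improved to $o(n/\log n)$, and they asked for an analogue for the larger class of degenerate graphs. Here a graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Lee~\cite{LeeBand} obtained such an analogue for graphs that have at most $(1-\eps)n$ vertices and bandwidth at most $n^{1-\eps}$. In a different direction, Wang and Wei~\cite{WW} recently found spanning blow-ups of powers of cycles with clusters of logarithmic size; those graphs have unbounded degeneracy.

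We prove the spanning result for degenerate graphs, with the optimal order of maximum degree, and for transversals.

\begin{theorem}\label{main}
For all $\eps>0$ and $d,k\in\mathbb N$ there is $\alpha>0$ such that the following holds. Let $H$ be a $d$-degenerate graph with $n$ vertices, $h$ edges and no isolated vertices. Suppose that $\chi(H)\le k$, that $H$ has bandwidth at most $\alpha n$, and that $\Delta(H)\le\alpha n/\log n$. Then every collection $\G=(G_1,\dots,G_h)$ of graphs on a common set of $n$ vertices with $\delta(\G)\ge(1-\frac1k+\eps)n$ has a transversal isomorphic to $H$.
\end{theorem}

Taking all the $G_i$ equal answers both questions from~\cite{BTW}, and strengthens the result of Lee just quoted.

\begin{corollary}\label{single}
For all $\eps>0$ and $d,k\in\mathbb N$ there is $\alpha>0$ such that every $n$-vertex graph $G$ with $\delta(G)\ge(1-\frac1k+\eps)n$ contains every $n$-vertex $d$-degenerate $k$-colorable graph of bandwidth at most $\alpha n$ and maximum degree at most $\alpha n/\log n$.
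\end{corollary}

The degree bound is tight up to the value of $\alpha$, by a variant of an example of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSStrees}. Let $k\ge2$, fix $q\in(1-\frac1k+\eps,1)$, and let $s$ be the largest integer with $(1-q^d)^s\ge n^{-1/2}$, so that $s=\Theta(\log n)$. Let $H$ consist of $s$ disjoint complete bipartite graphs of almost equal order, each with one side of size $d$. Then $H$ is $d$-degenerate, and its bandwidth and maximum degree are at most $n/s$. Given $s$ disjoint $d$-sets in $G(n,q)$, the probability that every other vertex is a common neighbor of one of them is at most $(1-n^{-1/2})^{n-sd}$. There are at most $n^{sd}$ choices of the sets, so with high probability $G(n,q)$ has the required minimum degree but does not contain $H$. This example also shows that $\alpha$ must be exponentially small in $d$. Our proof uses regularity and gives a far smaller $\alpha$; we do not determine the true dependence on $d$.

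As in~\cite{CIKL}, isolated vertices can be removed by restricting $\G$ to a random set. Thus Theorem~\ref{main} holds without excluding them if $\alpha n$ and $\alpha n/\log n$ are replaced by $\alpha h$ and $\alpha h/\log h$; see the end of Section~\ref{sec:proof}. This changes nothing when $h=\Omega(n)$. The statement in~\cite{CIKL} also covers bounded degree graphs with $o(n)$ edges whose bandwidth is comparable to their number of edges, and we make no claim about those.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$. In a hierarchy such as $a\ll b\ll c$, the constants are chosen from right to left, each sufficiently small in terms of those already chosen. We omit rounding when it is irrelevant. For a function $w$ and a set $X$, put $w(X)=\sum_{x\in X}w(x)$.

We use the inequalities of Markov, Chebyshev and Chernoff. We also use Azuma's inequality: a martingale starting at $0$, whose $i$th increment is at most $c_i$ in absolute value, ends below $-x$ with probability at most $\exp(-x^2/(2\sum c_i^2))$.

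The next lemma compares a random process with independent uniform choices. The symbol $*$ stands for a choice that has been discarded.

\begin{lemma}\label{lem:dom}
Let $X_1,\dots,X_N$ be adapted to a filtration $(\mathcal H_i)$, where $X_i$ takes values in $\mathcal X_i\cup\{*\}$ for a finite set $\mathcal X_i$. Let $K_i\ge1$ satisfy $\Prob[X_i=v\mid\mathcal H_{i-1}]\le K_i/|\mathcal X_i|$ for all $v\in\mathcal X_i$. Suppose that each element $x$ of a finite set has a weight $w(x)\ge0$, a set $I_x\subseteq[N]$ with $\prod_{i\in I_x}K_i\le K^*$, and a subset $\mathcal B_x$ of $\prod_{i\in I_x}\mathcal X_i$ of density $b_x$. Let $Z$ be the total weight of those $x$ with $(X_i)_{i\in I_x}\in\mathcal B_x$, and let $\mu=K^*\sum_xw(x)b_x$. Then
\[
\E Z\le\mu\qquad\text{and}\qquad \E(Z-\mu)^+\le K^*\Big(\sum_{i\in[N]}w(\{x:i\in I_x\})^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Keep $X_1,\dots,X_i$ and replace each later $X_l$ by an independent uniform element of $\mathcal X_l$. Let $f_x^i$ be the conditional probability that the resulting tuple indexed by $I_x$ lies in $\mathcal B_x$, multiplied by $\prod_{l\in I_x,\,l>i}K_l$. By hypothesis, $(f_x^i)_i$ is a supermartingale. It takes values in $[0,K^*]$ and changes only at times in $I_x$. Hence $F^i=\sum_xw(x)f_x^i$ is a supermartingale with $F^0\le\mu$ and $F^N=Z$, which gives the first bound. Moreover,
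\[
Z-\mu\le\sum_i\big(F^i-\E[F^i\mid\mathcal H_{i-1}]\big).
\]
The summands are orthogonal, and the $i$th has second moment at most $(K^*w(\{x:i\in I_x\}))^2$. The Cauchy--Schwarz inequality gives the second bound.
\end{proof}

\subsection{Clique-walks and fractional factors}

We use the Hajnal--Szemer\'edi theorem~\cite{HS}: if $k$ divides $N$, then every $N$-vertex graph of minimum degree at least $(1-\frac1k)N$ has a $K_k$-factor. The following consequences of large minimum degree are standard.

\begin{lemma}\label{lem:cliques}
Let $k\ge2$, let $\eps>0$ be rational, and let $R$ be a graph with $V(R)\subseteq[r]$ and $\delta(R)\ge(1-\frac1k+\frac\eps2)r$.
\begin{enumerate}
\item[(a)] Every nonempty set of at most $k$ vertices has at least $\eps r$ common neighbors.
\item[(b)] Any ordered $k$-clique can be transformed into any other by at most $k^2$ changes of a single coordinate, passing only through ordered $k$-cliques.
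\item[(c)] The ordered $k$-cliques $Q=(q_1,\dots,q_k)$ can be given weights $\pi_R(Q)\ge\frac\eps2r^{-k}$ so that $\sum_{Q:q_s=a}\pi_R(Q)=\frac1r$ for all $a\in V(R)$ and $s\in[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex excludes at most $(\frac1k-\frac\eps2)r$ elements of $[r]$, which gives (a).

For (b), suppose that the current clique agrees with the target $(b_1,\dots,b_k)$ in the first $i-1$ coordinates. For $s=i+1,\dots,k$ in turn, replace the $s$th coordinate by a common neighbor of $b_i$ and the other $k-1$ coordinates. Then replace the $i$th coordinate by $b_i$.

For (c), first give every ordered clique weight $\frac\eps2r^{-k}$. The required sum then falls short by a rational number $y_a\in[(1-\frac\eps2)\frac1r,\frac1r]$, which does not depend on $s$. Blow up each $a$ into $Ny_a$ vertices, where $N$ makes all these numbers multiples of $k$. In the blow-up, each vertex is non-adjacent to at most a $(\frac1k-\frac\eps2)/(1-\frac\eps2)\le\frac1k$ fraction of the vertices, so there is a $K_k$-factor. For each of its cliques, spread an extra weight $k/N$ evenly over the $k!$ orderings of the corresponding clique of $R$. This adds exactly $y_a$ to the sum.
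\end{proof}

\subsection{Graph systems and regularity}

Let $\G=(G_1,\dots,G_h)$ be a collection on an $n$-set $V$, and let $\Lambda(uv)=\{c\in[h]:uv\in E(G_c)\}$. For a nonempty $S\subseteq[h]$, the \emph{fraction graph} $\G_S^p$ of~\cite{MMP} consists of the pairs $uv$ with $|\Lambda(uv)\cap S|\ge p|S|$. Double counting gives
\begin{equation}\label{eq:fraction}
\delta(\G_S^p)\ge\delta(\G)-pn.
\end{equation}
For $A,A'\subseteq V$ and $S\subseteq[h]$, the \emph{density} of $(A,A',S)$ is the proportion of triples $(u,v,c)\in A\times A'\times S$ with $c\in\Lambda(uv)$. The triple $(A,A',S)$ is \emph{$\eps_0$-regular} if $A\cap A'=\varnothing$ and the density changes by at most $\eps_0$ whenever each of the three sets is replaced by a subset of relative size at least $\eps_0$.

The following is Chung's weak hypergraph regularity lemma~\cite{Chung}, applied to the $3$-graph $\{uvc:c\in\Lambda(uv)\}$ with initial partition $\{V,[h]\}$. See~\cite{CS} for its use with graph collections.

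\begin{lemma}\label{lem:reg}
For all $\eps_0>0$ and $d\in\mathbb N$ there is $M$ such that the following holds whenever $n\ge M$ and $n/2\le h\le dn$. There are disjoint sets $V_1,\dots,V_r\subseteq V$ of equal size covering all but at most $\eps_0n$ vertices, and disjoint sets $C_1,\dots,C_{r'}\subseteq[h]$ of equal size covering all but at most $\eps_0h$ colors, such that $r,r'\le M$ and all but at most $\eps_0r^2r'$ of the triples $(V_a,V_b,C_j)$ are $\eps_0$-regular.
\end{lemma}

\section{Proof sketch}

The proof in~\cite{CIKL} cuts $H$ into pieces and embeds them one after another with the blow-up lemma. The blow-up lemma does not apply to our graphs. Also, a greedy embedding has to place a vertex of large degree before most of its neighbors, and such constraints can run across all the pieces in both directions. We therefore process the whole of $H$ in a single random greedy pass.

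\medskip\noindent\textbf{Step 1. Distribute {\boldmath$H$} and choose anchors.}
We cut $H$ into many small independent sets, called cells, and assign each to a cluster of a regular partition. Each cell receives $t$ random vertices of its cluster, called anchors. Anchors of adjacent cells are joined to each other.

\medskip\noindent\textbf{Step 2. Embed and color almost all of {\boldmath$H$}.}
We go through $H$ in a degeneracy order. Each vertex picks a random image, joined to the anchors of all adjacent cells, together with colors for its edges to earlier vertices. A vertex with too few choices is placed in a reserve, and its edges to earlier vertices stay uncolored. A small independent set of vertices is postponed.

\medskip\noindent\textbf{Step 3. Finish by switching.}
We insert the uncovered vertices, and then the unused colors, by local exchanges.

\medskip
Two facts drive Step 2. The first is that the set of possible images of a vertex always contains the $t$ anchors of its own cell. A set of density $2^{-J}$ is unlikely to contain $t$ random points, so very few vertices have such a small set, and a separate reserve for each $J$ can hold them all (Lemma~\ref{lem:levels}). The second is that, because there are many cells, most vertices have many choices inside \emph{every} dense set of vertices and colors, including the sets still unused (Lemma~\ref{lem:sampling}). The bound on $\Delta(H)$ is needed only for Step 3.

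The anchors are a form of dependent random choice, which Kostochka and Sudakov~\cite{KS} applied to degenerate graphs; see also~\cite{FS}. Lee~\cite{LeeBand} applied it repeatedly along a bandwidth ordering. The idea of combining it with a random greedy embedding, and of controlling small common neighborhoods recursively, comes from his proof~\cite{LeeRamsey} of the Burr--Erd\H os conjecture. Reserves and a final independent set are familiar from proofs of blow-up lemmas~\cite{ABHKP,KSSblow}, and Step 3 is a form of absorption.

\section{The embedding algorithm}\label{sec:alg}

Let $H$ and $\G$ be as in Theorem~\ref{main}, so $n/2\le h\le dn$. We may assume that $k\ge2$ and that $\eps$ is small and rational. Put
\[
D=4d,\qquad t=4D+5,\qquad L=3kt+D,\qquad \zeta=\frac1{8kd},
\]
and choose constants, with $M,m,J_0,J_1$ integers, such that
\[
\alpha\ll\frac1M\ll\eps_0\ll\frac1m\ll\frac1{J_1}\ll\xi\ll\frac1{J_0}\ll\frac1K\ll\gamma\ll\beta\ll\kappa\ll\rho\ll\eta\ll\theta\ll p\ll\eps,\frac1k,\frac1d.
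\]
We regard all constants other than $\alpha$ as fixed. Asymptotic notation refers to $\alpha\to0$ and is uniform in $H$ and $\G$. The phrase \emph{with high probability} means with probability $1-o(1)$. Since $H$ has an edge, $n\ge1/\alpha\to\infty$.

\subsection{Preparing the collection}

Apply Lemma~\ref{lem:reg}. We call the sets $V_a$ \emph{clusters} and the sets $C_j$ \emph{palettes}, and write $n_0=|V_a|$ and $h_0=|C_j|$. Let $\cJ$ be the set of $j$ for which at most $\eps_0^{1/2}r^2$ triples $(V_a,V_b,C_j)$ are irregular.

For $j\in\cJ$, define a graph $R_j$ as follows. Its vertices are those $a$ for which $(V_a,V_b,C_j)$ is irregular for at most $\eps_0^{1/4}r$ values of $b$. Two vertices $a,b$ are adjacent if $(V_a,V_b,C_j)$ is regular with density at least $3p$. Then $|\cJ|\ge(1-\eps_0^{1/2})r'$ and $|V(R_j)|\ge(1-\eps_0^{1/4})r$. Put
\[
\Gamma_j=\G_{C_j}^{p}\qquad\text{and}\qquad\Gamma'_j=\G_{C_j}^{\theta/2}\supseteq\Gamma_j.
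\]
For every $j\in\cJ$ we have the following.
\begin{enumerate}
\item[\textbf{A1}] $\delta(R_j)\ge(1-\frac1k+\frac\eps2)r$.
\item[\textbf{A2}] Let $ab\in E(R_j)$, $T\subseteq V_a$ and $S\subseteq C_j$, with $|T|\ge\eps_0n_0$ and $|S|\ge\eps_0h_0$. Then all but at most $\eps_0n_0$ vertices of $V_b$ have at least $p|T|$ neighbors in $T$ in the graph $\G_S^p$.
\end{enumerate}
For A1, fix $a\in V(R_j)$. The densities of $(V_a,V_b,C_j)$ sum over $b$ to at least $(1-\frac1k+\eps-\eps_0)r$, and the non-neighbors of $a$ contribute at most $(2\eps_0^{1/4}+3p)r$. If A2 failed, then the exceptional vertices together with $T$ and $S$ would form a triple of density less than $2p$, contradicting regularity.

A \emph{type} is a pair $\tau=(j,Q)$, where $j\in\cJ$ and $Q=(q_1,\dots,q_k)$ is an ordered clique of $R_j$. The weights $\pi_{R_j}(Q)$ from Lemma~\ref{lem:cliques}(c) have total $\sum_{j\in\cJ}|V(R_j)|/r$, which lies between $r'/(1+\gamma)$ and $r'$. Normalizing them gives a probability distribution $\pi$ on types with the following property.
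\begin{enumerate}
\item[\textbf{A3}] $\pi(\tau)\ge\frac{\eps}{2r'r^k}$ for every $\tau$, and $\sum_{Q:q_s=a}\pi(j,Q)\le\frac{1+\gamma}{rr'}$ for all $j$, $a$ and $s$.
\end{enumerate}

Next we set aside some vertices and colors. Let $\cF$ be the family of all intersections of one cluster with at most $L$ vertex neighborhoods, each taken in one of the graphs $G_c$, $\Gamma_j$, $\Gamma'_j$. Thus $|\cF|=n^{O(1)}$. Let $\ell^*=\lfloor\frac13\log_2n\rfloor$. Form disjoint sets $U^*,U^1,\dots,U^{\ell^*}$ by independently putting each vertex into $U^*$ with probability $\zeta$ and into $U^\ell$ with probability $\gamma2^{-\ell}$. Form $C^*$ by including each color independently with probability $\zeta$. Since $\gamma4^{-\ell^*}n_0=\Omega(n^{1/3})$, Chernoff's bound lets us fix these sets so that the following hold.
\begin{enumerate}
\item[\textbf{A4}] $|F\cap U^*|=\zeta|F|+o(n)$ for all $F\in\cF$, and $|S\cap C^*|=\zeta|S|+o(n)$ for all $S$ of the form $C_j$ or $C_j\cap\Lambda(uv)$.
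\item[\textbf{A5}] If $\ell\le\ell^*$ and $F\in\cF$ has $|F|\ge2^{-\ell}n_0$, then $\frac12\gamma2^{-\ell}|F|\le|F\cap U^\ell|\le2\gamma2^{-\ell}|F|$.
\end{enumerate}
Write $U=U^1\cup\dots\cup U^{\ell^*}$, $U_a^*=U^*\cap V_a$ and $C_j^*=C^*\cap C_j$. By A5, $|U\cap V_a|\le2\gamma n_0$.

\subsection{Preparing {\boldmath$H$}}

Partition $V(H)$ into $k$ independent sets, which we call \emph{parts}. At least $n/2$ vertices have degree at most $D$. So we may assume that part $k$ contains a set $B$ of $n/(2k)$ such vertices. Order $V(H)\setminus B$ so that each vertex has at most $d$ earlier neighbors.

After renumbering the other parts, we can choose $B_1\subseteq B$ of size $\rho n$ such that the last neighbor of every vertex of $B_1$ lies in part $1$. Split $B\setminus B_1$ into $B_2$ and $B_3$ with $|B_3|=\beta n$. Append $B_1$, $B_2$ and $B_3$ to the order, in this sequence.

The earlier neighbors of $x$ are its \emph{parents}, and they form the set $P(x)$. Thus $|P(x)|\le D$, and no vertex of $B$ is a parent. Let $Y$ consist of the vertices of $B_1$ and all their neighbors.

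Cut a bandwidth ordering of $H$ into consecutive \emph{blocks} of $\lceil\alpha n\rceil$ vertices, the last possibly smaller. Every edge lies within one block or joins two consecutive blocks. A function $w:V(H)\to[0,\infty)$ is \emph{tame} if every block has weight $O(\alpha n)$, and we write $w(H)=w(V(H))$. The functions $1$, $d_H(x)$ and $|P(x)|$ are tame, since three blocks span at most $3d\lceil\alpha n\rceil$ edges. If $w$ is tame, then so is
\[
w^\uparrow(y)=\sum_{x:\,y\in P(x)}w(x),
\]
and $w^\uparrow(H)\le Dw(H)$.

Group the blocks into consecutive \emph{segments} of $\lceil\alpha^{-1/2}\rceil$ blocks, the last up to twice as long. Give each segment an independent random type with distribution $\pi$. By Lemma~\ref{lem:cliques}(b), applied to $R=\bigcup_{j\in\cJ}R_j$, we can give each block an ordered $k$-clique of $R$ so that
\begin{itemize}
\item the cliques of consecutive blocks differ in at most one coordinate, and
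\item in a segment of type $(j,Q)$, all blocks from the $k^2$th onwards receive $Q$.
\end{itemize}
A block, and each vertex in it, is \emph{ordinary} unless the block is the last or one of the first $k^2$ of its segment. For tame $w$, the non-ordinary vertices have total weight $o(n)$. Let $H_\tau$ be the set of ordinary vertices in segments of type $\tau=(j,Q)$, and put $j(x)=j$ for $x\in H_\tau$.

The \emph{cell} $z=(i,s)$ consists of the vertices in block $i$ and part $s$. It is assigned to the cluster $V_{a(z)}$, where $a(z)$ is the $s$th coordinate of the clique of block $i$. We put $a(x)=a(z)$ for $x$ in $z$. Cells $(i,s)$ and $(i',s')$ are \emph{adjacent} if $|i-i'|\le1$ and $s\ne s'$. Every edge of $H$ joins adjacent cells.

For each pair of adjacent cells $z,z'$ we have $a(z)a(z')\in E(R_j)$ for some $j\in\cJ$. We fix one such $j$ and call $\Gamma_j$ the \emph{host} of the pair. If either cell lies in an ordinary block, we take $j$ from the type of its segment.

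Let $\mathcal A$ be the algebra of subsets of $V(H)$ generated by $B_1,B_2,B_3,Y$ and the $k$ parts. For a fixed tame $w$, the variable $w(H_\tau)$ has variance $O(\alpha^{1/2}n^2)$. By Chebyshev's inequality, we can therefore fix the types so that the following holds.
\begin{enumerate}
\item[\textbf{B1}] $w(X\cap H_\tau)=\pi(\tau)w(X)+o(n)$ for all types $\tau$, all $X\in\mathcal A$, and each of the three functions $w(x)=1$, $d_H(x)$, $|P(x)|$.
\end{enumerate}
Splitting $X$ into parts and using A3, we deduce the following for all $X\in\mathcal A$, all $a,j$ and all $\nu\in[0,1]$.
\begin{enumerate}
\item[\textbf{B2}] If $|X|\le\nu n$, then at most $(\nu+2\gamma)n_0$ vertices $x\in X$ have $a(x)=a$. At most $(\nu+2\gamma)\frac n{rr'}$ of these are ordinary with $j(x)=j$.
\item[\textbf{B3}] If $\sum_{x\in X}|P(x)|\le\nu h$, then the ordinary $x\in X$ with $j(x)=j$ contribute at most $(\nu+2\gamma)h_0$ to this sum.
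\end{enumerate}

\subsection{Anchors}

We now choose $t$ \emph{anchors} in $V_{a(z)}$ for every cell $z$, one at a time in a fixed order. Anchors are only markers: they may coincide, and they do not count as used vertices. At any time, let $A_z$ be the set of vertices of $V_{a(z)}$ that are joined, in the respective hosts, to all anchors chosen so far for cells adjacent to $z$. We maintain that $|A_z|\ge p^gn_0$, where $g\le L$ is the number of these anchors.

The next anchor of $z$ is chosen uniformly among those $u\in A_z$ which have, for each adjacent cell $z'$, at least $p|A_{z'}|$ neighbors in $A_{z'}$ in the host of $z,z'$. This preserves the invariant. By A2, there are at least $(p^L-3k\eps_0)n_0\ge n_0/K$ choices.

From now on $A_z$ denotes the final set. Anchors of adjacent cells are joined, so $A_z$ contains the anchors of $z$.

\subsection{Processing the vertices}

We build an injective partial map $\varphi:V(H)\to V$ and an injective partial coloring $\lambda:E(H)\to[h]$ by processing the vertices in order. Suppose that we have \emph{reached} the vertex $x$, in cell $z$, and write $a=a(x)$. Let
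\[
A_x=\{v\in A_z: v\text{ is joined to $\varphi(y)$, in the respective host, for all }y\in P(x)\}.
\]
The rules below place every embedded vertex of a cell $z'$ in $A_{z'}$. In particular, the images of the parents of $x$ are joined to the anchors of $z$. Therefore
\begin{equation}\label{eq:anchors}
A_x\text{ contains the $t$ anchors of }z.
\end{equation}
The \emph{level} $\ell(x)$ is the least positive integer $\ell$ with $|A_x|\ge2^{-\ell}n_0$.

Suppose that $x$ is ordinary, and write $j=j(x)$. An \emph{option} for $x$ is a tuple $(v,(c_y)_{y\in P(x)})$ with $v\in A_z$ and $c_y\in C_j\cap\Lambda(\varphi(y)v)$ for all $y$. The \emph{measure} of a set of options is its size divided by $n_0h_0^{|P(x)|}$. For $T\subseteq V_a$ and $S\subseteq C_j$, let $\mathcal O_x(T,S)$ be the set of options with $v\in T$ and all $c_y\in S$. We call $x$ \emph{$(T,S)$-poor} if
\[
|\mathcal O_x(T,S)|<\theta|T||S|^{|P(x)|}.
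\]
The \emph{pool} of an ordinary $x\notin B_3$ is the pair
\[
(T_x,S_x)=\begin{cases}
(U_a^*,\ C_j^*)&\text{if }x\in Y,\\
(V_a\setminus(U^*\cup U),\ C_j\setminus C^*)&\text{if }x\notin Y\cup B,\\
(V_a\setminus U,\ C_j)&\text{if }x\in B_2.
\end{cases}
\]
An option in $\mathcal O_x(T_x,S_x)$ is \emph{available} if its vertex is unused and its colors are distinct and unused. We process $x$ as follows.
\begin{enumerate}
\item[\textbf{R1}] If $x$ is ordinary, $x\notin B_3$, and the available options have measure at least $1/K$, choose one of them uniformly. Set $\varphi(x)=v$, and set $\lambda(xy)=c_y$ for $y\in P(x)$.
\item[\textbf{R2}] If $x$ is ordinary, $x\in B_3$, and $x$ is not $(V_a,C_j)$-poor, leave $x$ unembedded. We call $x$ \emph{postponed}.
\item[\textbf{R3}] In all other cases call $x$ \emph{rescued}, and let $\ell=\ell(x)$. If $\ell\le\ell^*$ and $A_x\cap U^\ell$ has at least $\gamma4^{-\ell-1}n_0$ unused vertices, choose $\varphi(x)$ uniformly among them, and leave the edges to $P(x)$ uncolored. Otherwise the algorithm \emph{halts}.
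\end{enumerate}
The level of $x$ is determined before $x$ is processed, and for every $v$ the rules give
\begin{equation}\label{eq:spread}
\Prob[\varphi(x)=v\mid\text{the past}]\le K4^{\ell(x)}/n_0.
\end{equation}
For an anchor, the corresponding bound is $K/n_0$.

\section{The almost spanning embedding}

In this section we apply Lemma~\ref{lem:dom} to the sequence consisting of the anchors followed by the images $\varphi(y)$. Each entry ranges over its own cluster. We replace $\varphi(y)$ by $*$ if it is undefined or if $\ell(y)$ exceeds a chosen cutoff.

The set $I_x$ will consist of the parents of $x$ and some anchors of the cell of $x$ and the adjacent cells. So $|I_x|\le L$, and a given index lies in $I_x$ only for $x$ in three consecutive blocks. If $w$ is tame and $K^*=O(1)$, the lemma therefore gives
\begin{equation}\label{eq:error}
\E(Z-\mu)^+=O(\alpha^{1/2}n)=o(n).
\end{equation}

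We first show that high levels are rare. Let $H_{>J}$ be the set of reached vertices of level greater than $J$.

\begin{lemma}[Level lemma]\label{lem:levels}
If $w$ is tame, then with high probability
\[
\sum_{J\ge J_0}16^Jw(H_{>J})\le w(H)+o(n).
\]
\end{lemma}

\begin{proof}
Call $x$ \emph{$J$-critical} if $x\in H_{>J}$ and all its parents have level at most $2J$. If $x\in H_{>J}$ is not $J$-critical, then it has a parent in $H_{>2J}$. Repeating this, we arrive after some $i\ge0$ steps at a $2^iJ$-critical vertex. Put $w_0=w$ and $w_{i+1}=w_i^\uparrow$, and let $Z_{i,J}$ be the $w_i$-weight of the $2^iJ$-critical vertices. Then
\begin{equation}\label{eq:chains}
w(H_{>J})\le\sum_{i\ge0}Z_{i,J}.
\end{equation}

Fix $i$ and $J$, and put $J'=2^iJ$. Apply Lemma~\ref{lem:dom} with weight $w_i$ and cutoff $2J'$. Let $I_x$ consist of the parents of $x$, the anchors of the adjacent cells, and the $t$ anchors of the cell of $x$. By \eqref{eq:spread} we may take $K^*=K^L16^{DJ'}$.

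The first two groups of entries determine the set $A_x$. Let $\mathcal B_x$ consist of the tuples for which this set has fewer than $2^{-J'}n_0$ elements and contains all $t$ entries of the third group. Then $b_x\le2^{-tJ'}$, and by \eqref{eq:anchors} the tuple of every $J'$-critical vertex $x$ lies in $\mathcal B_x$. As $t=4D+5$, we obtain
\[
\E Z_{i,J}\le\mu_{i,J}:=K^L32^{-2^iJ}D^iw(H).
\]
For each fixed pair $(i,J)$, \eqref{eq:error} also gives $\E(Z_{i,J}-\mu_{i,J})^+=o(n)$. Since $2^i\ge i+1$,
\[
\sum_{J\ge J_0}\sum_{i\ge0}16^J\mu_{i,J}\le K^Lw(H)\sum_{J\ge J_0}2^{-J}\sum_{i\ge0}(D32^{-J})^i\le w(H).
\]
We have $w(H)=O(n)$ and $\E(Z_{i,J}-\mu_{i,J})^+\le\mu_{i,J}$. Hence the numbers $16^J\E(Z_{i,J}-\mu_{i,J})^+/n$ are bounded by a summable array that does not depend on $\alpha$. Each of them tends to $0$, and so does their sum. Markov's inequality and \eqref{eq:chains} complete the proof.
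\end{proof}

The next lemma holds for all dense sets $T$ and $S$ simultaneously, so it can be applied to sets that depend on the run of the algorithm.

\begin{lemma}[Sampling lemma]\label{lem:sampling}
With high probability the following holds for all types $\tau=(j,Q)$, all $s\in[k]$, and all $T\subseteq V_{q_s}$ and $S\subseteq C_j$ with $|T|\ge\gamma n_0$ and $|S|\ge\gamma h_0$. The reached vertices of $H_\tau$ that lie in part $s$ and are $(T,S)$-poor have total degree at most $\xi\pi(\tau)n$.
\end{lemma}

\begin{proof}
There are $O(1)$ choices of $\tau$ and $s$, so fix them and put $a=q_s$. Let $w(x)=d_H(x)$ for the vertices of $H_\tau$ in part $s$, and $w(x)=0$ otherwise. By B1, $w(H)\le3d\pi(\tau)n$. Apply Lemma~\ref{lem:levels} to $w^\uparrow$. With high probability, the vertices with a parent in $H_{>J_1}$ have $w$-weight at most
\[
16^{-J_1}(Dw(H)+o(n))\le\xi\pi(\tau)n/2.
\]
It remains to deal with the other vertices.

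For $x$ in the support of $w$, let $I_x$ consist of its parents and the anchors of the adjacent cells. Let $\Pi_x$ be the corresponding product of clusters. A \emph{probe} is an element $(v,c_1,\dots,c_D)$ of $V_a\times C_j^D$. It \emph{fits} $\mathbf u\in\Pi_x$ if $(v,c_1,\dots,c_{|P(x)|})$ would be an option for $x$ when the entries indexed by $I_x$ equal $\mathbf u$. Let $f_x(\mathbf u;T,S)$ be the proportion of probes in $T\times S^D$ that fit $\mathbf u$. Then $x$ is $(T,S)$-poor exactly when its actual tuple satisfies $f_x<\theta$.

For fixed $T,S$ as in the statement and uniform $\mathbf u\in\Pi_x$, we have
\begin{equation}\label{eq:typical}
\Prob[f_x(\mathbf u;T,S)<3\theta]\le L\eps_0.
\end{equation}
To see this, reveal the entries of $\mathbf u$ one by one. Starting from $T$, intersect the current set with the neighborhood of the new entry, taken in $\Gamma_j$ for an anchor and in $\G_S^p$ for a parent. Since $p^L\gamma\ge\eps_0$, property A2 shows that, except with probability at most $L\eps_0$, every step keeps at least a $p$ fraction of the set. In that case $f_x\ge p^{L+D}\ge3\theta$.

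A \emph{test} is a sequence $\omega$ of $m$ probes. We say that $\mathbf u$ \emph{fails} $\omega$ if fewer than $2\theta m$ of its probes fit $\mathbf u$. Let $b_x(\omega)$ be the proportion of $\Pi_x$ that fails $\omega$. Let $Z(\omega)$ be the weight of those $x$ whose parents are all embedded and have level at most $J_1$, and whose actual tuple fails $\omega$. Put
\[
K^*=(K4^{J_1})^L\qquad\text{and}\qquad\mu(\omega)=K^*\sum_xw(x)b_x(\omega).
\]
By \eqref{eq:error}, $\E(Z(\omega)-\mu(\omega))^+=o(n)$ uniformly in $\omega$. So with high probability the average of $(Z(\omega)-\mu(\omega))^+$ over all tests is $o(n)$. Assume that this event, which does not involve $T$ or $S$, holds.

Now take any $T,S$ as in the statement. The tests in $(T\times S^D)^m$ form at least a $\gamma^{(D+1)m}$ fraction of all tests. Over these tests, the average of $Z(\omega)$ therefore exceeds the average of $\mu(\omega)$ by at most $o(n)$.

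By Chebyshev's inequality, a tuple with $f_x\ge3\theta$ fails at most a $1/(\theta^2m)$ fraction of these tests, while a tuple with $f_x<\theta$ fails at least half of them. Using \eqref{eq:typical}, we conclude that the reached poor vertices with no parent in $H_{>J_1}$ have weight at most
\[
2K^*w(H)\Big(L\eps_0+\frac1{\theta^2m}\Big)+o(n)\le\xi\pi(\tau)n/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nohalt}
With high probability the algorithm does not halt, and for each type $\tau$ at most $4k\xi\pi(\tau)n$ vertices of $H_\tau$ are rescued.
\end{lemma}

\begin{proof}
We first check that, whenever a vertex with a pool is reached, its pool contains at least $\gamma n_0$ unused vertices and $\gamma h_0$ unused colors. Rescued vertices take nothing from any pool. Before $B_2$ is reached, pools of the first two kinds are used only by vertices with a pool of the same kind.

We have $|Y|\le(D+1)\rho n$ and $n\le2h$. So B2 and B3 show that, before $B_2$ is reached,
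\begin{equation}\label{eq:pool}
\text{at most $3D^2\rho n_0$ vertices of $U_a^*$ and $3D^2\rho h_0$ colors of $C_j^*$ are used.}
\end{equation}
The vertices outside $B$ use at most $(1-\frac1{2k}+2\gamma)n_0$ vertices of $V_a$ and $(1-\frac1{2kd}+2\gamma)h_0$ colors of $C_j$. The vertices outside $B_3$ use at most $(1-\beta+2\gamma)n_0$ vertices of $V_a$ and $(1-\frac\beta d+2\gamma)h_0$ colors of $C_j$. The color bounds use that every vertex of $B$ has a parent and that $h\le dn$. Together with A4 and $|U\cap V_a|\le2\gamma n_0$, these bounds prove the assertion for the three kinds of pool.

Assume the conclusion of Lemma~\ref{lem:sampling}. For a given pool, let $T$ and $S$ be its unused vertices and colors at the last time that a vertex with this pool is reached. Any reached vertex with this pool that is not $(T,S)$-poor had available options of measure at least $\theta\gamma^{D+1}-o(1)\ge1/K$, where the $o(1)$ accounts for repeated colors. Such a vertex is not rescued. Also, every rescued ordinary vertex of $B_3$ is $(V_a,C_j)$-poor. Applying Lemma~\ref{lem:sampling} to these four cases in each of the $k$ parts gives the stated bound. By A3, it follows that at most $5k^2\xi n_0$ rescued vertices have $a(x)=a$, including the $o(n)$ non-ordinary ones.

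For each $a$, apply Lemma~\ref{lem:levels} to the indicator function of $\{x:a(x)=a\}$. With high probability, for all $a$ and all $J\ge J_0$, at most $2\cdot16^{-J}n_0$ vertices of $H_{>J}$ have $a(x)=a$. For $J=\ell^*$ this number is less than $1$, so no level exceeds $\ell^*$.

Moreover, for every $\ell$, at most $\gamma4^{-\ell-1}n_0$ rescued vertices have level $\ell$ and $a(x)=a$. For $\ell>J_0$ this follows from the bound $2\cdot16^{1-\ell}n_0$, and for $\ell\le J_0$ from the bound $5k^2\xi n_0$. Only these vertices use $U^\ell\cap V_a$. On the other hand, $A_x\in\cF$, so A5 gives $|A_x\cap U^\ell|\ge2\gamma4^{-\ell-1}n_0$ whenever $\ell(x)=\ell$. Hence R3 never halts.
\end{proof}

\section{Switching lemmas}

We now show that the vertices of $B_1$ provide the exchanges needed in Step 3. Let $\mathcal E$ be the event that the conclusions of Lemmas~\ref{lem:sampling} and~\ref{lem:nohalt} hold.

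Suppose that an ordinary vertex $y\in Y$ is reached. By \eqref{eq:pool}, the unavailable options from its pool have measure at most $3D^2(D+1)\rho+o(1)\le\eta$. Since $\eta\ge1/K$, this has the following consequence.
\begin{enumerate}
\item[\textbf{C1}] Let $\mathcal O$ be a set of options from the pool of $y$, determined by the past, of measure at least $2\eta$. Then with conditional probability at least $\eta$, rule R1 is applied to $y$ and chooses an option from $\mathcal O$.
\end{enumerate}

A \emph{trial} for $x\in B_1$ is an event attached to the step that processes a specified vertex of $N_H(x)\cup\{x\}$, and determined by the end of that step. Different trials for $x$ are attached to different steps, so there are at most $D+1$ of them. A trial is \emph{live} if its step is reached and all earlier trials for $x$ have succeeded. We call $x$ \emph{spoiled} if one of its live trials has conditional probability less than $\eta$, given the past at the start of its step.

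The next lemma is the only place where we use the bound on $\Delta(H)$.

\begin{lemma}\label{lem:trials}
Fix a type $\tau$ and trials for the vertices of $B_1\cap H_\tau$. With probability $1-n^{-\omega(1)}$ the following holds. If the algorithm does not halt and at most $2\xi^{1/2}\pi(\tau)n$ vertices are spoiled, then at least $\frac12\eta^{D+1}\rho\pi(\tau)n$ vertices succeed in all their trials.
\end{lemma}

\begin{proof}
Let $N_i$ count the vertices whose first $i$ trials succeed, where trials that do not exist count as successes. By B1, $N_0=\rho\pi(\tau)n+o(n)$.

For fixed $i$, sum the indicator of success minus its conditional probability over all live $i$th trials. This is a martingale whose increment at the step of $y$ is at most $d_H(y)$ in absolute value. We have
\[
\sum_yd_H(y)^2\le2h\Delta(H)\le2d\alpha n^2/\log n.
\]
By Azuma's inequality, the sum is at least $-\alpha^{1/4}n$, except with probability at most $\exp(-\alpha^{-1/2}\log n/(4d))=n^{-\omega(1)}$.

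Suppose that this holds for all $i\le D+1$, that the algorithm does not halt, and that $\sigma$ vertices are spoiled. Then $N_i\ge\eta(N_{i-1}-\sigma)-\alpha^{1/4}n$. Thus $N_{D+1}\ge\eta^{D+1}N_0-\sigma-o(n)$, and the result follows from $\xi\ll\rho,\eta$.
\end{proof}

In both applications below we use the following two facts. All but $o(n)$ vertices of $H_\tau$ have only ordinary neighbors. An ordinary neighbor of a vertex of $H_\tau$ lies in $H_\tau$.

\begin{lemma}[Vertex switchers]\label{lem:vertex}
With high probability the following holds for all $j\in\cJ$, $b\in V(R_j)$, $v\in V$, and all $F\in\cF$ with $F\subseteq V_b$ and $|F|\ge\theta n_0/2$. At least $\frac{\kappa n}{rr'}$ ordinary vertices $x\in B_1$ satisfy
\[
j(x)=j,\qquad\varphi(x)\in F,\qquad\varphi(N_H(x))\subseteq N_{\Gamma_j}(v).
\]
\end{lemma}

\begin{proof}
Fix $j,b,v,F$. By \eqref{eq:fraction}, all but at most $(\frac1k-\frac\eps2)r$ clusters contain at least $pn_0$ neighbors of $v$ in $\Gamma_j$. We count ordered cliques $Q$ of $R_j$ in which $q_k=b$ and $V_{q_1},\dots,V_{q_{k-1}}$ are such clusters. When the coordinates are chosen one by one, each must meet at most $k$ conditions, and each condition excludes at most $(\frac1k-\frac\eps2)r$ values. So there are at least $(\eps r)^{k-1}$ such cliques. By A3, the corresponding types have total probability at least $\eps^k/(2rr')$.

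Fix one such type $\tau=(j,Q)$. Put $T_s=N_{\Gamma_j}(v)\cap U^*_{q_s}$ for $s<k$, and $T_k=F\cap U^*$. By A4, each of these sets has size at least $\theta\zeta n_0/4$. For $x\in B_1\cap H_\tau$ and each $y\in N_H(x)\cup\{x\}$, take as a trial the event $\varphi(y)\in T_s$, where $s$ is the part of $y$.

If $y\in H_\tau$ is not $(T_s,C_j^*)$-poor, then $\mathcal O_y(T_s,C_j^*)$ has measure at least $\theta\cdot\frac{\theta\zeta}4(\frac\zeta2)^D\ge2\eta$, and C1 applies. Lemma~\ref{lem:sampling} bounds the total \emph{degree} of the poor vertices. Hence, on $\mathcal E$, at most $k\xi\pi(\tau)n+o(n)$ vertices are spoiled.

Apply Lemma~\ref{lem:trials} and sum over these types. On $\mathcal E$, except with probability $n^{-\omega(1)}$, we obtain at least $\eta^{D+1}\rho\eps^kn/(4rr')\ge\kappa n/(rr')$ vertices as required. A union bound over the $n^{O(1)}$ choices of $j,b,v,F$ finishes the proof.
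\end{proof}

\begin{lemma}[Color switchers]\label{lem:color}
With high probability the following holds for all $j\in\cJ$, $c\in[h]$ and $e'\in E(\Gamma'_j)$. At least $\kappa h_0$ colored edges $f$ of $H$ satisfy
\[
\varphi(f)\in E(G_c)\qquad\text{and}\qquad\lambda(f)\in\Lambda(e')\cap C_j.
\]
\end{lemma}

\begin{proof}
Fix $j,c,e'$ and let $S=\Lambda(e')\cap C_j^*$. By A4, $|S|\ge\theta\zeta h_0/4$. For $a,b\in[r]$, let $g(a,b)$ be the proportion of triples $(u,v,c')\in U_a^*\times U_b^*\times S$ with $uv\in E(G_c)\cap E(G_{c'})$. Since $k\ge2$, we have $|N_{G_c}(u)\cap N_{G_{c'}}(u)|\ge2\eps n$ for all $u$ and $c'$. By A4 it follows that
\[
\sum_{a,b}g(a,b)\ge(2\eps-2\eps_0)r^2.
\]
Among the pairs $(a,b)$ with $ab\notin E(R_j)$, all but at most $3\eps_0^{1/4}r^2$ give a regular triple of density less than $3p$, and these have $g(a,b)\le4p$. So at least $\eps r^2/2$ ordered pairs $(a,b)$ satisfy $ab\in E(R_j)$ and $g(a,b)\ge\eps$. By Lemma~\ref{lem:cliques}(a), each extends to at least $(\eps r)^{k-2}$ ordered cliques $Q$ of $R_j$ with $q_1=a$ and $q_k=b$. By A3, the corresponding types have total probability at least $\eps^k/(4r')$.

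Fix one such type $\tau=(j,Q)$. For $u\in U_a^*$, let
\[
T_u=\{v\in U_b^*:uv\in E(G_c),\ |\Lambda(uv)\cap S|\ge\eps|S|/3\},
\]
and let $T=\{u\in U_a^*:|T_u|\ge\eps|U_b^*|/3\}$. Since $g(a,b)\ge\eps$, we have $|T|\ge\eps|U_a^*|/3$. In particular, $T$ and all the sets $T_u$ with $u\in T$ have size at least $\eps\zeta n_0/4$.

Let $x\in B_1\cap H_\tau$ lie in cell $z$, and let $y$ be its last parent. Recall that $y$ is in part $1$. We say that $u\in T$ \emph{suits} $x$ if there are at least $\theta|T_u||C_j^*|^{|P(x)|-1}$ tuples $(v,(c_{y'})_{y'\in P(x)\setminus\{y\}})$ with
\[
v\in T_u\cap A_z\qquad\text{and}\qquad c_{y'}\in C_j^*\cap\Lambda(\varphi(y')v)\ \text{ for all }y'.
\]
This property is determined before $y$ is processed. Each such tuple extends to at most $|C_j^*|$ options in $\mathcal O_x(T_u,C_j^*)$, so $u$ suits $x$ whenever $x$ is not $(T_u,C_j^*)$-poor. On $\mathcal E$, each $u\in T$ therefore fails to suit at most $\xi\pi(\tau)n$ vertices $x$. By double counting, all but at most $\xi^{1/2}\pi(\tau)n$ vertices $x\in B_1\cap H_\tau$ satisfy
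\begin{equation}\label{eq:suits}
|\{u\in T:u\text{ does not suit }x\}|\le\xi^{1/2}n_0.
\end{equation}

We give $x$ two trials. The first is that $\varphi(y)$ lies in $T$ and suits $x$. Suppose that \eqref{eq:suits} holds, that $y$ is ordinary, and that $y$ is not $(T,C_j^*)$-poor. Then the options in $\mathcal O_y(T,C_j^*)$ that achieve this have measure at least $\theta\cdot\frac{\eps\zeta}4(\frac\zeta2)^D-\xi^{1/2}\ge2\eta$.

The second trial is that $\varphi(x)\in T_{\varphi(y)}$ and $\lambda(xy)\in S$. If the first trial succeeds, then each tuple in the definition of `suits' extends in at least $\eps|S|/3$ ways to an option that achieves this. These options lie in the pool of $x$ and have measure at least $\theta\cdot\frac{\eps\zeta}4(\frac\zeta2)^D\cdot\frac{\eps\theta\zeta}{12}\ge2\eta$.

By C1 and Lemma~\ref{lem:sampling}, on $\mathcal E$ at most $(\xi^{1/2}+\xi)\pi(\tau)n+o(n)$ vertices are spoiled. Each $x$ that succeeds in both trials gives its own edge $f=xy$ as required. Apply Lemma~\ref{lem:trials} and sum over the types. On $\mathcal E$, except with probability $n^{-\omega(1)}$, there are at least $\eta^{D+1}\rho\eps^kn/(8r')\ge\kappa h_0$ such edges, where we used $h_0\le dn/r'$. Finally, take a union bound over $j,c,e'$.
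\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\noindent\textbf{Steps 1 and 2. Embed and color almost all of {\boldmath$H$}.}
Prepare $\G$ and $H$ as in Section~\ref{sec:alg}. As $\alpha$ is sufficiently small, we can fix a run of the algorithm for which the conclusions of Lemmas~\ref{lem:nohalt}, \ref{lem:vertex} and~\ref{lem:color} hold. All vertices except the postponed ones are embedded, and every colored edge $f$ satisfies $\varphi(f)\in E(G_{\lambda(f)})$. The switchers supplied by the last two lemmas always refer to this initial pair $(\varphi,\lambda)$.

\medskip\noindent\textbf{Step 3-1. Cover the remaining vertices.}
There are as many uncovered vertices of $V$ as postponed vertices of $H$. Pair them arbitrarily, and treat the pairs $(x,v)$ one at a time. Put $j=j(x)$ and $b=a(x)$, and let
\[
F=\{u\in V_b:\varphi(y)u\in E(\Gamma'_j)\text{ for all }y\in N_H(x)\}\in\cF.
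\]
The options for $x$ have measure at least $\theta$ by R2, and those whose vertex is outside $F$ have measure at most $\theta/2$. So $|F|\ge\theta n_0/2$.

Lemma~\ref{lem:vertex}, applied to $j,b,v,F$, supplies at least $\frac{\kappa n}{rr'}$ vertices $x'\in B_1$. Such a vertex can have been used earlier only for a postponed vertex with the same $j$ and $b$. By B2 there are at most $\frac{2\beta n}{rr'}$ of those, so we can choose an $x'$ that has not been used. Embed $x$ at the image of $x'$, move $x'$ to $v$, and uncolor the edges at $x'$. All edges at $x$ and $x'$ are now mapped into $\Gamma'_j$, and we \emph{charge} them to $j$. As $B$ is independent, different exchanges do not interfere. At the end, $\varphi$ is a bijection from $V(H)$ to $V$.

Every other uncolored edge joins a rescued vertex to one of its parents. It is mapped into its host $\Gamma_j\subseteq\Gamma'_j$, and we charge it to this $j$. If the rescued vertex $x$ is ordinary, then $j=j(x)$. By Lemma~\ref{lem:nohalt}, A3 and $n\le2h$, the number of edges charged to any one $j$ is at most
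\begin{equation}\label{eq:charge}
2D\cdot\frac{2\beta n}{r'}+D\cdot4k\xi\frac{(1+\gamma)n}{r'}+o(n)\le10D\beta h_0.
\end{equation}

\medskip\noindent\textbf{Step 3-2. Use the remaining colors.}
Since $e(H)=h$, there are as many unused colors as uncolored edges. Pair them arbitrarily, and treat the pairs $(e,c)$ one at a time. Suppose that $e$ is charged to $j$. Lemma~\ref{lem:color}, applied to $j$, $c$ and $\varphi(e)$, supplies at least $\kappa h_0$ edges $f$, all initially colored from $C_j$.

If such an edge was uncolored in Step 3-1, then it is charged to $j$. If it was recolored earlier in the present step, then this was done for an edge charged to $j$. By \eqref{eq:charge} and $20D\beta<\kappa$, some such $f$ therefore still has its initial image and color. Give $e$ the color $\lambda(f)$, which lies in $\Lambda(\varphi(e))$, and give $f$ the color $c$, which lies in $\Lambda(\varphi(f))$. The coloring stays injective.

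When all pairs have been treated, $\lambda$ is a bijection from $E(H)$ to $[h]$ with $\varphi(e)\in E(G_{\lambda(e)})$ for every edge $e$. Thus $\varphi(H)$ is a $\G$-transversal, and Theorem~\ref{main} is proved.\qed

\begin{proof}[Proof of Corollary~\ref{single}]
We may assume that $H$ has an edge, so $k\ge2$ and $n$ is large. Move the isolated vertices to the end of a bandwidth ordering, and join each of them to its predecessor. This preserves the bounds on degeneracy, chromatic number and bandwidth, and increases the maximum degree by at most $2$. Now apply Theorem~\ref{main} with every $G_i$ equal to $G$, having decreased $\alpha$ accordingly.
\end{proof}

Finally, we justify the remark on isolated vertices from the introduction. Suppose that $H$ has $h\ge1$ edges, bandwidth at most $\alpha h$ and maximum degree at most $\alpha h/\log h$. Let $H'$ be the graph induced by its $n'$ non-isolated vertices. Then $h/d\le n'\le2h$, so $H'$ has bandwidth at most $d\alpha n'$ and maximum degree at most $2d\alpha n'/\log n'$.

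Following~\cite{CIKL}, choose a uniformly random $n'$-set $V'\subseteq V$. The expected number of pairs $(i,v)$ with $v\in V'$ and $d_{G_i[V']}(v)<(1-\frac1k+\frac\eps2)n'$ is at most $hn'e^{-\Omega(\eps^2n')}<1$. Hence some $V'$ has no such pair. For small enough $\alpha$, Theorem~\ref{main} applies to $H'$ and the graphs $G_i[V']$ with $\eps/2$ in place of $\eps$.

\end{document}
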